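\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\van}{van}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathbb{M}}

\title{Volume Forms for Deep Linear Networks -- A Proof by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deep linear network (DLN) induces a Riemannian metric on the invertible matrices. Cohen, Menon and Veraszto found its volume form in singular value coordinates, at finite and infinite depth. Their proof diagonalizes the metric, computes the Jacobian of the singular value decomposition, and cancels a Vandermonde determinant between the two. We give a shorter proof that omits these three steps. We pair the coordinate frame with its image under the reflection that reverses the sign of every entry below the diagonal. The resulting matrix is diagonal, and a telescoping sum identifies its entries with the factors of the volume form.
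\end{abstract}

\noindent\textbf{Key words.} deep linear network, Riemannian volume, singular value decomposition, infinite depth.

\smallskip
\noindent\textbf{MSC codes.} 68T07, 15A23, 53B20.

\section{Introduction}

\subsection{The deep linear network}
A deep network has many parameter values that fit the same data, and one would like to know which of them training selects. The deep linear network (DLN) is a model in which this question has a geometric form. Arora, Cohen and Hazan~\cite{ACH} derived a closed equation for the product of the weight matrices, and Bah, Rauhut, Terstiege and Westdickenberg~\cite{BRTW} showed that it is a Riemannian gradient flow. Cohen, Menon and Veraszto~\cite{CMV} computed the volume form of the metric and proposed that training favors regions of large volume. Related formulas for the entropy of the DLN have since been obtained in~\cite{MY,CNK}; see~\cite{Menon} for a survey.

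This paper gives a simpler proof of the volume formula, which is the main theorem of~\cite{CMV}. We first recall the metric, then state the theorem and compare the two proofs.

\subsection{The dynamical system and its metric}
We write $\M_d$ for the real $d\times d$ matrices, and set $\langle X,Y\rangle=\tr(X^TY)$ and $[X,Y]=XY-YX$. A network of depth $N$ has weights $W_1,\dots,W_N\in\M_d$ and end-to-end matrix $W=W_N\cdots W_1$. When the weights are balanced, that is $W_{j+1}^TW_{j+1}=W_jW_j^T$, gradient flow of a loss $E(W)$ in the weights reduces, after a rescaling of time, to $\dot W=-\A_{N,W}(\partial_WE)$. Here
\begin{equation}\label{eq:AN}
\A_{N,W}(Z)=\frac1N\sum_{j=1}^N (WW^T)^{\frac{N-j}{N}}\,Z\,(W^TW)^{\frac{j-1}{N}}.
\end{equation}
The corresponding operator at infinite depth is
\begin{equation}\label{eq:Ainf}
\A_{\infty,W}(Z)=\int_0^1 (WW^T)^{1-\tau}\,Z\,(W^TW)^{\tau}\,d\tau .
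\end{equation}
For $W\in GL(d)$, each of these operators is an average of maps $Z\mapsto PZQ$ with $P$ and $Q$ symmetric and positive definite. Such maps are self-adjoint, and $\langle Z,PZQ\rangle=\|P^{1/2}ZQ^{1/2}\|^2$. Thus
\begin{equation}\label{eq:metric}
g^N(Z_1,Z_2)=\langle \A_{N,W}^{-1}(Z_1),Z_2\rangle,\qquad 1\le N\le\infty,
\end{equation}
is a Riemannian metric on $GL(d)$. Only the definitions \eqref{eq:AN}--\eqref{eq:metric} are used in the proof.

\subsection{Statement of results}

\subsubsection{The volume forms}
Write the singular value decomposition (SVD) as $W=U\Sigma V^T$, with $U,V\in O(d)$, $\Sigma=\diag(\sigma_1,\dots,\sigma_d)$ and $\sigma_1\ge\dots\ge\sigma_d>0$. For a diagonal matrix $\Lambda$ with entries $\lambda_i$, let $\van(\Lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$. Let $E_{ij}$ be the matrix units, and put
\[
K_{ij}=E_{ij}-E_{ji},\qquad S_{ij}=E_{ij}+E_{ji},\qquad i<j.
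\]
We write $d\Sigma=d\sigma_1\cdots d\sigma_d$. The Haar measures $dU$ and $dV$ are normalized so that the basis $\{K_{ij}\}$ of $T_IO(d)$ has unit volume, as in~\cite[\S2.4]{CMV}.

\begin{theorem}[{\cite[Theorem 1.1]{CMV}}]\label{thm:main}
For every $d\ge1$ and every finite depth $N\geq 1$,
\begin{equation}\label{eq:volN}
\sqrt{\det g^N}\,dW=N^{\frac{d(d-1)}2}\det(\Sigma^2)^{\frac{1-N}{2N}}\van\bigl(\Sigma^{2/N}\bigr)\,d\Sigma\,dU\,dV .
\end{equation}
At infinite depth,
\begin{equation}\label{eq:volinf}
\sqrt{\det g^\infty}\,dW=\frac{\van(\log\Sigma^2)}{\sqrt{\det(\Sigma^2)}}\,d\Sigma\,dU\,dV .
\end{equation}
\end{theorem}

These are identities between densities, with the left side pulled back by the smooth map $\Psi(U,\Sigma,V)=U\Sigma V^T$. We prove them at every point, whether or not the singular values are distinct. The integrated form is given in Remark~\ref{rem:integral}.

\subsubsection{Why the proof is shorter}
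The proof in~\cite[\S\S2.2--2.4]{CMV} finds the $d^2$ eigenvalues of $\A_{N,W}$ and their limits as $N\to\infty$. It multiplies them, separately for finite and infinite depth, and obtains a quotient with denominator $\van(\Sigma^2)$. It then evaluates a block determinant of order $d(d-1)$ to show that the Jacobian of the SVD is also $\van(\Sigma^2)$. The two factors cancel, and repeated singular values are handled by continuity. To our knowledge this has remained the only proof. Menon and Yu~\cite[\S3.3]{MY} describe the same route, and the determinant of $\A_{N,W}$ in~\cite{CNK} is computed in the same eigenbasis.

Our proof never forms the factor that cancels. We use the fact that a Gram determinant $\det[g(\xi_a,\xi_b)]$ changes at most by a sign when a linear map of determinant $\pm1$ is applied to the second argument alone. For the SVD frame, one such map makes the matrix diagonal, and the theorem can be read from its entries. We need no spectral decomposition, Jacobian or passage to a limit, and the only determinant that we evaluate is diagonal.

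Two ingredients are known. The telescoping identity in Lemma~\ref{lem:telescope} is Kubo's identity~\cite{Kubo} when $N=\infty$. Written in entries and divided through, it gives the off-diagonal eigenvalues found in~\cite{CMV}. The fact that a commutator with a diagonal matrix exchanges $K_{ij}$ and $S_{ij}$, up to a factor, underlies the Jacobian formulas for symmetric spaces~\cite[Ch.~I, \S5]{Helgason}, \cite{EJ}. The contribution here is the pairing with the reflected frame, which we have not seen elsewhere.

\subsection{Organization of the paper}
Section~\ref{sec:geometry} contains the complete proof of Theorem~\ref{thm:main}. Section~\ref{sec:examples}, on which the proof does not depend, interprets the pairing and treats matrices of fixed rank. We conclude in Section~\ref{sec:conclusion}.

\section{The Riemannian geometry of the DLN}\label{sec:geometry}
We compute a few inner products at a diagonal matrix, and then obtain the volume form from them.

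\subsection{The operator $\A_{N,\Sigma}$ and the metric $g^N$}
Fix $\Sigma$ and $N\le\infty$, and read $1/N$ as $0$ when $N=\infty$. Write $\A=\A_{N,\Sigma}$, write $g$ for the metric $g^N$ at $\Sigma$, and set
\[
F=\diag(f_1,\dots,f_d)=
\begin{cases}
N\Sigma^{2/N}, & N<\infty,\\
\log\Sigma^2, & N=\infty.
\end{cases}
\]
The operator $\A$ is an average of maps $Z\mapsto\Sigma^sZ\Sigma^t$ with $s+t=2-2/N$, in which $(s,t)$ and $(t,s)$ have the same weight. Hence $\A$ and $\A^{-1}$ commute with transposition and with multiplication by $\Sigma$ on either side. Also $\A E_{ii}=\sigma_i^{2-2/N}E_{ii}$, so that
\begin{equation}\label{eq:diag}
g(E_{ii},Z)=\sigma_i^{2/N-2}Z_{ii},\qquad Z\in\M_d.
\end{equation}

\begin{lemma}[Telescoping]\label{lem:telescope}
For every $Z\in\M_d$, we have $\A[Z,F]=[Z,\Sigma^2]$.
\end{lemma}

\begin{proof}
Let $Z_\tau=\Sigma^{2-2\tau}Z\Sigma^{2\tau}$. By \eqref{eq:AN} and \eqref{eq:Ainf}, $\A[Z,F]$ equals $\sum_{j=1}^N\bigl(Z_{j/N}-Z_{(j-1)/N}\bigr)$ when $N<\infty$, and $\int_0^1\frac{d}{d\tau}Z_\tau\,d\tau$ when $N=\infty$. Both equal $Z_1-Z_0=[Z,\Sigma^2]$.
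\end{proof}

\begin{lemma}[Pairing]\label{lem:pair}
If $K$ is skew-symmetric and $S$ is symmetric, then
\[
g(\Sigma K,S\Sigma)=g(K\Sigma,\Sigma S)=0,\qquad
g(K\Sigma,S\Sigma)=-g(\Sigma K,\Sigma S)=\tfrac12\langle[K,F],S\rangle .
\]
\end{lemma}

\begin{proof}
Move $\Sigma$ across the inner product, and then take the symmetric part. For every $Z$ this gives
\begin{equation}\label{eq:key}
g(Z,S\Sigma)=\langle\A^{-1}(Z\Sigma),S\rangle=\tfrac12\langle\A^{-1}(Z\Sigma+\Sigma Z^T),S\rangle .
\end{equation}
For $Z=\Sigma K$, the matrix $Z\Sigma+\Sigma Z^T$ vanishes. For $Z=K\Sigma$, it equals $[K,\Sigma^2]$, which is $\A[K,F]$ by Lemma~\ref{lem:telescope}. The other two values follow from $g(X,Y)=g(X^T,Y^T)$.
\end{proof}

\subsection{Volume forms and the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps $W\mapsto UWV^T$ are isometries, since $\A_{N,UWV^T}(UZV^T)=U\A_{N,W}(Z)V^T$. The pulled back volume form is therefore $\rho(\Sigma)\,d\Sigma\,dU\,dV$, where $\rho^2=\det[g(\xi_a,\xi_b)]$ and the $d^2$ vectors $\xi_a$ are the derivatives of $\Psi$ at $(I,\Sigma,I)$ in the coordinate directions. Up to signs, which do not affect $\rho$, they are
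\[
\xi_a:\qquad K_{ij}\Sigma\quad(i<j),\qquad \Sigma K_{ij}\quad(i<j),\qquad E_{ii}.
\]
Let $R:\M_d\to\M_d$ reverse the sign of every entry below the diagonal. The reflected vectors are
\[
R\xi_a:\qquad S_{ij}\Sigma\quad(i<j),\qquad \Sigma S_{ij}\quad(i<j),\qquad E_{ii}.
\]
Since $[K_{ij},F]=(f_j-f_i)S_{ij}$, and the matrices $S_{ij}/\sqrt2$ are orthonormal for $\langle\cdot,\cdot\rangle$, Lemma~\ref{lem:pair} and \eqref{eq:diag} give
\begin{equation}\label{eq:matrix}
\bigl[g(\xi_a,R\xi_b)\bigr]=
\begin{bmatrix}
\diag(f_j-f_i)_{i<j}&0&0\\
0&\diag(f_i-f_j)_{i<j}&0\\
0&0&\Sigma^{2/N-2}
\end{bmatrix}.
\end{equation}
In the basis $E_{ij}$, let $G$ be the matrix of $g$ and let $\Xi$ be the square matrix with columns $\xi_a$. The left side of \eqref{eq:matrix} is $\Xi^TGR\,\Xi$. As $\det R=\pm1$, its determinant is $\pm\det(\Xi^TG\,\Xi)=\pm\rho^2$. Hence
\begin{equation}\label{eq:rho}
\rho(\Sigma)=\det(\Sigma)^{1/N-1}\van(F).
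\end{equation}
This is \eqref{eq:volN} for $F=N\Sigma^{2/N}$, and \eqref{eq:volinf} for $F=\log\Sigma^2$.
\end{proof}

\begin{remark}[The Jacobian of the SVD]
The metric $g^1$ is Euclidean. Thus the classical formula $dW=\van(\Sigma^2)\,d\Sigma\,dU\,dV$, which is an input to the proof in~\cite{CMV}, is obtained here as the case $N=1$.
\end{remark}

\begin{remark}[Integration]\label{rem:integral}
The matrices with a repeated singular value form a null set, because the discriminant of $W^TW$ is a nonzero polynomial in $W$. Every other $W\in GL(d)$ has exactly $2^d$ ordered SVDs, given by $(UD,\Sigma,VD)$ with $D$ a diagonal matrix of signs. At these points $\rho>0$, so $\Psi$ is a local diffeomorphism. For measurable $\varphi\ge0$, it follows that
\[
\int_{GL(d)}\varphi\,\sqrt{\det g^N}\,dW
=2^{-d}\int_{O(d)^2}\int_{\sigma_1>\dots>\sigma_d>0}\varphi(U\Sigma V^T)\,\rho(\Sigma)\,d\Sigma\,dU\,dV .
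\]
\end{remark}

\section{Interpretation and an example}\label{sec:examples}

\subsection{The reflected vectors are gradients}
Let $f(x)=Nx^{1/N}$, or $f(x)=\log x$ if $N=\infty$. Consider a curve $W(t)$ with $W(0)=\Sigma$, and put $P=WW^T$. At $t=0$ we have $\dot P=\A\bigl(\frac{d}{dt}f(P)\bigr)$. This is the product rule for $P=(P^{1/N})^N$ at finite depth, and Duhamel's formula for $P=e^{\log P}$ at infinite depth. Equation \eqref{eq:key} then reads
\[
g^N(\dot W,SW)=\tfrac12\,\frac{d}{dt}\tr\bigl(S f(WW^T)\bigr).
\]
By orthogonal invariance this holds at every $W\in GL(d)$. So for symmetric $S$, the vector field $SW$ is the gradient of $\frac12\tr(Sf(WW^T))$. Likewise, $WS$ is the gradient of $\frac12\tr(Sf(W^TW))$.

This explains the form of \eqref{eq:matrix}. A rotation of $U$ conjugates $f(WW^T)$ and fixes $f(W^TW)$, and a rotation of $V$ does the opposite. The reflected vectors measure these two motions separately. For balanced weights, $f(WW^T)=NW_NW_N^T$, so the Vandermonde factor in \eqref{eq:volN} is, up to a constant, that of the Gram matrix of a single layer.

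\subsection{Example: matrices of fixed rank}
Let $N<\infty$. On the manifold of $m\times n$ matrices of rank $r$, the metric is defined by \eqref{eq:metric} with $\A_{N,W}$ restricted to the tangent space~\cite{BRTW}. Zeroth powers in \eqref{eq:AN} are identity matrices. Write $W=U\Sigma V^T$, where $\Sigma$ is $r\times r$ and $U,V$ have orthonormal columns. Let $dU$ and $dV$ be the invariant measures on the Stiefel manifolds for which, at the standard frame, the directions $K_{ij}$ $(i<j\le r)$ and $E_{ki}$ $(i\le r<k)$ span unit volume.

\begin{corollary}
With $F=N\Sigma^{2/N}$, the volume form of $g^N$ on this manifold is
\[
\det(\Sigma)^{1/N-1}\,\det(F)^{\frac{m+n}{2}-r}\,\van(F)\,d\Sigma\,dU\,dV .
\]
\end{corollary}

\begin{proof}
By invariance we may take $W=\diag(\Sigma,0)$. The tangent space consists of the matrices whose lower right block vanishes, and $\A_{N,W}$ preserves each of the other three blocks. On the upper left block it acts as $\A_{N,\Sigma}$, so that block contributes \eqref{eq:rho}. On the lower left block only the term $j=N$ of \eqref{eq:AN} survives, and on the upper right block only the term $j=1$. The remaining coordinate vectors are $\sigma_iE_{ki}$ and $\sigma_iE_{il}$, with $i\le r$, $r<k\le m$ and $r<l\le n$. They are therefore orthogonal to each other and to the upper left block, and have squared length $N\sigma_i^{2/N}=f_i$. There are $m+n-2r$ of them for each $i$.
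\end{proof}

For $m=n=2$ and $r=1$, the density is $N\sigma^{3/N-1}$. Dividing by its Euclidean value $\sigma^2$ gives $N\sigma^{-3(N-1)/N}$, in agreement with the rank one example in~\cite[\S3.4.3]{CMV}.

\section{Conclusion}\label{sec:conclusion}
The volume form of the DLN follows from a telescoping sum and a reflection. The reflection makes the matrix of inner products diagonal, and the telescoping sum supplies its entries at every depth. The spectral decomposition in~\cite{CMV} remains the natural tool for the attraction rates and the numerical methods studied there, but the volume can be found without it.

\end{document}
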